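\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\N{{\mathbb{N}}}
\def\Rl{{\mathbb{R}}}
\def\Cx{{\mathbb{C}}}
\def\D{{\mathbb{D}}}
\def\T{{\mathbb{T}}}
\def\cS{{\mathcal{S}}}
\def\cM{{\mathcal{M}}}
\def\cH{{\mathcal{H}}}
\def\tr{{\mathrm{tr}\,}}
\def\sgn{{\mathrm{sgn}\,}}
\def\Re{{\mathrm{Re}\,}}
\def\Im{{\mathrm{Im}\,}}
\def\const{{\mathrm{const}\,}}

\begin{document}

\title{Fr\'echet differentiability of symmetric operator norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schatten--von Neumann norms are known to be as smooth as the norms of
$\ell^p$. We extend this to every symmetric space with the Fatou property and
every semifinite von Neumann algebra: smoothness of any non-integer order, and
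hence $C^\infty$-smoothness, passes from the commutative norm to the operator
norm. For each integer order $k\ge2$ the statement is false, already for ideals
of compact operators. The proof rests on uniformizing the singular values of a
linear pencil.
\end{abstract}

\maketitle

Potapov and Sukochev \cite{PS} confirmed a conjecture from \cite{TJ1,AF} by
showing that, in the class $\cS^p$, $1<p<\infty$, the function
$V\mapsto\|H+V\|_p^p$ is a polynomial of degree less than $p$ up to an error
$O(\|V\|_p^p)$. With Tomskova and Zanin \cite{PSTZ} they extended this to all
noncommutative $L_p$-spaces. Hein\"avaara \cite{He} later proved that real planes
in $\cS^p$ embed isometrically in $L_p$, which gives the best constant in the
error term. These results concern the trace of a function of one variable, and a
general symmetric norm is not of that form. Here we ask whether the norm of an
\emph{arbitrary} symmetric operator space $E(\cM)$ is as smooth as the norm of the
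underlying function or sequence space $E$.

All Banach spaces are considered over $\Rl$. Let $s>1$. A function $f$ has an
\emph{expansion of order $s$} at $x$ if there is a continuous polynomial $P$ of
degree less than $s$ with $f(x+h)-P(h)=O(\|h\|^s)$ as $h\to0$. For $s\notin\N$, it
is \emph{of class $C^s$} if it is $[s]$ times Fr\'echet differentiable and the last
derivative is locally H\"older of exponent $s-[s]$. The remaining terms are
recalled in Section~\ref{sec:pencils}.

\begin{theorem}\label{Main}
Let $E$ be a symmetric space with the Fatou property and let $s>1$, $s\notin\N$.
\begin{enumerate}
\item If the norm of $E$ has an expansion of order $s$ at every nonzero point,
then so does the norm of $E(\cM)$.
\item If the norm of $E$ is of class $C^s$ away from zero, then so is the norm of
$E(\cM)$. The same holds for the class $C^\infty$.
\end{enumerate}
\end{theorem}

The converses are obvious whenever $E(\cM)$ contains $E$ isometrically, as the
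ideal $\cS^E$ on an infinite dimensional Hilbert space does. The choice
$E=\ell^p$, $s=p$ gives the theorem of \cite{PS} for $p\notin\N$; integer $p$ is
recovered in the last section. In general the condition $s\notin\N$ cannot be
removed.

\begin{theorem}\label{Counter}
Let $k\ge2$ be an integer and let $p>k$ be even. There is an equivalent symmetric
norm on $\ell^p$, of class $C^k$ away from zero, such that the corresponding norm
on $\cS^p$ has no expansion of order $k$ at some nonzero point. In particular, it
is not $k$ times Fr\'echet differentiable there.
\end{theorem}

Theorem~\ref{Main} comes from a result which needs smoothness at one point only.
Its quantitative form is Theorem~\ref{Taylor} below.

\begin{theorem*}
Let $E$ be superreflexive and let $H\in E(\cM)$. If the norm of $E$ has an
expansion of order $s>1$ at the singular value function $\mu(H)$, then there is a
continuous polynomial $Q$ of degree less than $s$ such that, as $V\to0$,
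$$
\|H+V\|_E-Q(V)=
\begin{cases}
O(\|V\|_E^s), & s\notin\N,\\
O\bigl(\|V\|_E^s\log(1/\|V\|_E)\bigr), & s\in\N.
\end{cases}
$$
\end{theorem*}

No smaller power of the logarithm suffices (Theorem~\ref{LogSharp}).

For general $E$, the earlier results known to us concern the first derivative and
the modulus of smoothness; see Arazy \cite{Ar}, Tomczak-Jaegermann \cite{TJ2} and
the survey \cite{CK}. For matrices of a fixed size, a symmetric function of the
eigenvalues inherits smoothness of every order, integer or not
\cite{Ba,Sy,GHR}. Thus the distinction between Theorems~\ref{Main}
and~\ref{Counter} appears only in infinite dimensions. It resembles the behaviour
of operator H\"older--Zygmund functions found by Aleksandrov and Peller \cite{AP}.

We use no multiple operator integrals. Instead we extend $t\mapsto\|X+tV\|_E$, up
to a small error, to a nearly harmonic function of a complex variable, in the
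spirit of Dyn'kin's pseudoanalytic extension \cite{Dy}. The singular values branch
for complex $t$. On the universal cover they become single valued, and the
M.~Riesz theorem controls them independently of the dimension. General algebras
are then reduced to matrices one pencil at a time.

\section{Linear pencils}\label{sec:pencils}

\subsection*{Symmetric spaces}

Let $\Omega$ be $\N$ or an interval $(0,\gamma)$, $0<\gamma\le\infty$, and let
$\mu(x)$ be the decreasing rearrangement of $|x|$. A Banach space $E$ of real
measurable functions on $\Omega$ is \emph{symmetric} if $x\in E$ and
$\mu(y)\le\mu(x)$ imply $y\in E$ and $\|y\|_E\le\|x\|_E$. It has the \emph{Fatou
property} if $0\le x_n\uparrow x$ and $\sup\|x_n\|_E<\infty$ imply $x\in E$ and
$\|x_n\|_E\to\|x\|_E$.

If $\Omega=\N$, then $\cM=B(\cH)$ with the usual trace. Otherwise $\cM$ is any von
Neumann algebra with a faithful normal semifinite trace $\tau$ such that
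$\tau(1)\le\gamma$. The space $E(\cM)$ consists of the measurable operators $X$
with $\mu(X)\in E$, and $\|X\|_E=\|\mu(X)\|_E$. For $\Omega=\N$ it is the ideal
$\cS^E$.

We use the following standard facts \cite{DPS}. If $E$ is reflexive, then its norm
is order continuous, the bounded operators with support of finite trace are dense
in $E(\cM)$, and
\begin{equation}\label{Mirsky}
\|\mu(X)-\mu(Y)\|_E\le\|X-Y\|_E.
\end{equation}
If $E$ is superreflexive, then it is $p$-convex and $q$-concave for some
$1<p\le q<\infty$ \cite[Section 1.f]{LT}. That is, for some $\kappa$ and all finite
families $(x_i)$,
\begin{equation}\label{pq}
\Bigl\|\bigl(\sum|x_i|^p\bigr)^{\frac1p}\Bigr\|\le\kappa\bigl(\sum\|x_i\|^p\bigr)^{\frac1p},
\qquad
\bigl(\sum\|x_i\|^q\bigr)^{\frac1q}\le\kappa\Bigl\|\bigl(\sum|x_i|^q\bigr)^{\frac1q}\Bigr\|.
\end{equation}

\subsection*{Finite differences along a matrix pencil}

Let $\Gamma$ be the group of signed permutations of $n$ coordinates. Fix $s>1$ and
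a $\Gamma$-invariant norm on $\Rl^n$ satisfying \eqref{pq}. We set
$\|w\|=\|\,|w|\,\|$ for $w\in\Cx^n$ and $\|V\|=\|\mu(V)\|$ for $V\in M_n(\Cx)$. In
this subsection $\const$ depends only on $s,p,q,\kappa$. We write
$$
\Delta_v^Nf(x)=\sum_{j=0}^N(-1)^{N-j}\binom Njf(x+jv),\qquad N=[s]+1.
$$

\begin{theorem}\label{MatrixEst}
Let $F:\Rl^n\to\Rl$ be $\Gamma$-invariant, let $X,V\in M_n(\Cx)$, $a=\mu(X)$ and
$\delta\ge\|V\|$. If a real polynomial $P$ of degree less than $s$ satisfies
\begin{equation}\label{MatrixHyp}
|F(x)-P(x)|\le(\delta+\|x-a\|)^s,\qquad x\in\Rl^n,
\end{equation}
then $|\Delta_V^N(F\circ\mu)(X)|\le\const\delta^s$.
\end{theorem}

Two lemmas are needed. Below, $\D$ is the open unit disc, $\T$ carries normalized
Lebesgue measure, and $y\prec\!\prec v$ means that
$\sum_{l\le j}\mu_l(y)\le\sum_{l\le j}\mu_l(v)$ for all $j$.

\begin{lemma}\label{Riesz}
Let $v\in\Rl^n$ and let $g:\D\to\Cx^n$ be bounded and holomorphic, with
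$\Im g(\zeta)\prec\!\prec v$ for all $\zeta$. Then
$\int_\T\|g-g(0)\|^s\le\const\|v\|^s$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Riesz}]
Fix $1<p_0<p$ and $r>\max(q,s)$. For a decreasing $b\in\Rl^n_+$, continued by
zeros, put
$$
(Sb)_j=\Bigl(\frac1j\sum_{l\le j}b_l^{p_0}\Bigr)^{1/p_0}
+\Bigl(\frac1j\sum_{l>j}b_l^r\Bigr)^{1/r},\qquad 1\le j\le n.
$$
Splitting both sums dyadically gives
$$
(Sb)_j\le\sum_{i\ge1}2^{-i/p_0}b_{\lceil j/2^i\rceil}+\sum_{i\ge0}2^{i/r}b_{2^ij}.
$$
The vector $(b_{\lceil j/2^i\rceil})_j$ is a sum of $2^i$ disjoint vectors of norm
at most $\|b\|$, so its norm is at most $\kappa2^{i/p}\|b\|$. The vector $b$ is a
sum of $2^i$ disjoint vectors of norm at least $\|(b_{2^ij})_j\|$, so
$\|(b_{2^ij})_j\|\le\kappa2^{-i/q}\|b\|$. Hence $\|Sb\|\le\const\|b\|$.

Now take $b_j=j^{-1}\sum_{l\le j}\mu_l(v)$. Since $b\le S\mu(v)$, we have
$\|b\|\le\const\|v\|$. On $\T$ let $y=\Im g$ and $x=\Re(g-g(0))$. Then
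$\mu(y)\le b$ and $x=-\tilde y$, where the tilde denotes the conjugate function.
Fix $j$ and write $y=y'+y''$ measurably, where $y'(\zeta)$ retains $j$ coordinates
of $y(\zeta)$ of largest modulus. By H\"older's inequality,
$$
\mu_j(x)\le\frac1j\sum_{l\le j}\mu_l(x)
\le j^{-1/p_0}\|\widetilde{y'}\|_{\ell^{p_0}}+j^{-1/r}\|\widetilde{y''}\|_{\ell^r}.
$$
Conjugation is bounded on $L_r(\T;\ell^{p_0})$ and on $L_r(\T;\ell^r)$, by the
vector valued M.~Riesz theorem \cite{BCP}. Therefore
$\|\mu_j(x)\|_{L_r}\le\const(Sb)_j$. A $q$-concave norm is $r$-concave with the
same constant \cite[Section 1.d]{LT}, and so
$$
\Bigl(\int_\T\|\mu(x)\|^r\Bigr)^{1/r}
\le\kappa\bigl\|\bigl(\|\mu_j(x)\|_{L_r}\bigr)_j\bigr\|\le\const\|v\|.
$$
Since $\|\Im(g-g(0))\|\le2\|b\|$ and $s<r$, the lemma follows.
\end{proof}

For $z\in\Cx$ consider the pencil
\begin{equation}\label{dilation}
\hat X+z\hat V,\qquad\text{where}\quad
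\hat X=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\quad
\hat V=\begin{pmatrix}0&V\\V^*&0\end{pmatrix}.
\end{equation}
Its characteristic polynomial is even. Let $\Lambda(z)$ be the set of $w\in\Cx^n$
such that $\pm w_1,\dots,\pm w_n$ are its eigenvalues, counted with multiplicity.
This is a single $\Gamma$-orbit, depending continuously on $z$. For real $t$, the
set $\Lambda(t)$ is the orbit of $\mu(X+tV)$.

\begin{lemma}\label{Cover}
\begin{enumerate}
\item There is a finite set $\Sigma\subset\Cx$ with the following property. If
$R>0$, $z_0\in R\D\setminus\Sigma$ and $w_0\in\Lambda(z_0)$, then there are bounded
holomorphic maps $\pi:\D\to R\D$ and $g:\D\to\Cx^n$ with $\pi(0)=z_0$, $g(0)=w_0$,
such that $|\pi|=R$ and $g\in\Lambda(\pi)$ a.e.\ on $\T$, and
$$\int_\T\|g-w_0\|^s\le\const(R\|V\|)^s.$$
\item For every $z$ there is $w\in\Lambda(z)$ with
$\|w-\mu(X)\|\le\const|z|\,\|V\|$.
\end{enumerate}
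\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Cover}]
Outside a finite set $\Sigma$, the distinct eigenvalues of \eqref{dilation} are
constant in number, are locally holomorphic, and have locally constant
multiplicities. Let $\pi:\D\to R\D\setminus\Sigma$ be a universal covering map with
$\pi(0)=z_0$. No radial limit of $\pi$ lies in $R\D\setminus\Sigma$: otherwise the
end of the radius would stay in one sheet over an evenly covered disc and would
converge inside $\D$. Each point of $\Sigma$ is a radial limit only on a null set,
since $\pi$ is bounded and nonconstant. Thus $|\pi|=R$ a.e.\ on $\T$.
Consequently, if $u$ is harmonic in $R\D$ and continuous on its closure, then
\begin{equation}\label{meanvalue}
u(z_0)=\int_\T u\circ\pi.
\end{equation}

By the monodromy theorem, the distinct eigenvalues of $\hat X+\pi(\zeta)\hat V$ are
bounded holomorphic functions on $\D$. Those not identically zero form pairs
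$\pm\lambda$ of equal multiplicity, so the zero function has even multiplicity.
This gives a holomorphic $g$ with $g(\zeta)\in\Lambda(\pi(\zeta))$, and the
inclusion passes to radial limits. Applying an element of $\Gamma$, we arrange that
$g(0)=w_0$.

By Ky Fan's theorem \cite[Section III.5]{Bh}, the imaginary parts of the
eigenvalues of a matrix are majorized by the eigenvalues of its imaginary part.
The imaginary part of \eqref{dilation} is $(\Im z)\hat V$, with eigenvalues
$\pm|\Im z|\mu_l(V)$. Hence $\Im g\prec\!\prec R\mu(V)$, and Lemma~\ref{Riesz}
completes the proof of (1).

For (2), let $d(z,z')$ be the distance between the orbits $\Lambda(z)$ and
$\Lambda(z')$. It is a continuous pseudometric. By \eqref{meanvalue}, $\pi$ carries
the measure on $\T$ to the Poisson measure of $z_0$, whose density is at least
$1/3$ when $|z_0|\le R/2$. For such $z_0$, part (1) gives
$$
\int_\T d(z_0,R\zeta)\le3\int_\T\|g-w_0\|\le\const R\|V\|.
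$$
By continuity the resulting bound also holds for $z_0\in\Sigma$. Take $R=2|z|$ and
add the bounds for $z_0=0$ and $z_0=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MatrixEst}]
We first show that $P$ is almost invariant on $\Cx^n$. Let $w\in\Cx^n$,
$\sigma\in\Gamma$ and $\rho=\delta+\max(\|w-a\|,\|\sigma w-a\|)$. Then
$\|\sigma a-a\|\le2\rho$. Since $F$ is invariant, \eqref{MatrixHyp} gives
$$
|P(a+h)-P(\sigma(a+h))|\le(2\rho)^s+(4\rho)^s,\qquad h\in\Rl^n,\ \|h\|\le\rho.
$$
Substitute $h=\alpha\,\Re(w-a)+\beta\,\Im w$. We obtain a polynomial in
$(\alpha,\beta)$ of degree less than $s$, bounded by $2(4\rho)^s$ on the real
square $|\alpha|+|\beta|\le1$. Its value at $(1,i)$ is therefore at most
$C_0\rho^s$ in modulus, where $C_0$ depends only on $s$. Hence
$$
|P(w)-P(\sigma w)|\le e(w)+e(\sigma w),\qquad e(w):=C_0(\delta+\|w-a\|)^s.
$$
It follows that the continuous function
$\Phi(z)=\min_{w\in\Lambda(z)}\bigl(\Re P(w)+e(w)\bigr)$ satisfies
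\begin{equation}\label{PhiP}
|\Phi(z)-\Re P(w)|\le e(w)\qquad\text{for every }w\in\Lambda(z).
\end{equation}
For real $t$, we combine this with \eqref{MatrixHyp} and Lemma~\ref{Cover}(2) to get
\begin{equation}\label{PhiF}
|\Phi(t)-F(\mu(X+tV))|\le\const\delta^s,\qquad 0\le t\le N.
\end{equation}

Next we show that $\Phi$ is almost harmonic. For $R\ge1$, let $u_R$ be the harmonic
function in $R\D$ with boundary values $\Phi$. Given $z_0\in R\D\setminus\Sigma$,
choose $w_0\in\Lambda(z_0)$ by Lemma~\ref{Cover}(2) and then $\pi,g$ by
Lemma~\ref{Cover}(1). We have $u_R(z_0)=\int_\T\Phi\circ\pi$ by \eqref{meanvalue},
and $P(w_0)=\int_\T P\circ g$ because $P\circ g$ is bounded and holomorphic. So
\eqref{PhiP} yields
\begin{equation}\label{almostharm}
|u_R(z_0)-\Phi(z_0)|\le e(w_0)+\int_\T e\circ g\le\const(R\delta)^s.
\end{equation}
By continuity the final bound holds throughout $R\D$.

Finally, put $Lu=\Delta_1^Nu(0)$. If $u$ is harmonic in $R\D$ and $R\ge2N$, then the
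interior estimate for derivatives gives $|Lu|\le\const R^{-N}\sup|u|$. With
$R_i=2^iN$, $i\ge1$, we deduce from \eqref{almostharm} that
$$
|L(u_{R_i}-u_{R_{i+1}})|\le\const R_i^{s-N}\delta^s.
$$
Moreover $Lu_{R_i}\to0$, because $\Phi(z)=O(|z|^s)$ at infinity and $s<N$. Summing
over $i$ gives $|Lu_{R_1}|\le\const\delta^s$. Together with \eqref{almostharm} and
\eqref{PhiF}, this proves the theorem.
\end{proof}

\subsection*{Matrix models of a pencil}

Since Connes' embedding problem has a negative answer, the joint moments of
operators cannot always be approximated by those of matrices. We need only the
moments of their linear combinations. Approximating these is the subject of the
shuffle-word-embedding conjecture of Pascoe and Woerdeman \cite{PW}, and we prove
the case of two operators.

\begin{theorem}\label{Models}
Let $X,V$ be self-adjoint elements of a von Neumann algebra with a faithful normal
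tracial state $\tau$. There is a uniformly bounded sequence of pairs of Hermitian
matrices $(X_d,V_d)$ such that, for all real $\alpha,\beta$, the normalized
eigenvalue distribution of $\alpha X_d+\beta V_d$ converges weakly to the
distribution of $\alpha X+\beta V$.
\end{theorem}

The proof uses three known results. Here $\Cx_+$ is the open upper half-plane.
\begin{enumerate}
\item[(a)] The Fuglede--Kadison determinant satisfies
$\log\det_\tau e^Y=\Re\tau(Y)$, and $\log\det_\tau S(\zeta)$ is plurisubharmonic
for every holomorphic operator function $S$ \cite{Br}.
\item[(b)] If $\phi$ is plurisubharmonic on $\Cx^2$ and $\omega$ is a
$\bar\partial$-closed $(0,1)$-form with $\int|\omega|^2e^{-\phi}<\infty$, then
$\bar\partial v=\omega$ has a solution with
$\int|v|^2e^{-\phi}(1+|\zeta|^2)^{-2}\le\int|\omega|^2e^{-\phi}$
\cite[Theorem 4.4.2]{Ho}.
\item[(c)] A real polynomial in two variables of total degree $l\ge1$ with no zeros
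in $\Cx_+^2$ equals $\pm\det(Y+z_1A+z_2B)$ for some real symmetric $l\times l$
matrices with $A,B\ge0$. This is the form of the Helton--Vinnikov theorem \cite{HV}
given in \cite[Corollary 6.7]{BB}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Models}]
We may assume $\|V\|_\infty\le1$. Put
$$T(z)=X+z_1\frac{1+V}2+z_2\frac{1-V}2.$$
For $z\in\Cx_+^2$ the spectrum of $T(z)$ lies in $\Cx_+$, so $\tau(\log T(z))$ is
holomorphic there. Substitute $z_j=i(1+\zeta_j)/(1-\zeta_j)$. Then
$S(\zeta)=(1-\zeta_1)(1-\zeta_2)T(z)$ is a polynomial of degree at most one in each
variable. By (a), the function $u=\log\det_\tau S$ is plurisubharmonic on $\Cx^2$
and equals $\Re g$ on $\D^2$ for a holomorphic $g$. Also
$u\le C+\sum_j\log(1+|\zeta_j|)$.

\emph{Step 1: approximation by polynomials.} This is the usual $\bar\partial$
argument for theorems of Bernstein--Walsh--Siciak type. Fix $0<\rho<\rho'<1$ and
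$\epsilon>0$. Let $\psi=\sum_j\log^+(|\zeta_j|/\rho')$, and let
$\chi\in C_c^\infty(\D^2)$ equal $1$ near the closure of $\rho'\D^2$. Apply (b) to
$\omega=e^{ng}\bar\partial\chi$ and $\phi=2n(u+\epsilon\psi)$. Since $\psi$ has a
positive lower bound on the support of $\bar\partial\chi$, the solutions $v_n$
satisfy
$$
\int|v_n|^2e^{-\phi}(1+|\zeta|^2)^{-2}\le\int|\bar\partial\chi|^2e^{-2n\epsilon\psi}\to0.
$$
The function $P=\chi e^{ng}-v_n$ is entire, and it is square integrable with the
weight $\prod_j(1+|\zeta_j|)^{-2n(1+\epsilon)-4}$. By orthogonality of monomials on
tori, $P$ is a polynomial of degree less than $n(1+\epsilon)+1$ in each variable. On
$\rho'\D^2$ the holomorphic function $1-Pe^{-ng}=v_ne^{-ng}$ tends to zero in
$L_2$. Hence it tends to zero uniformly on the closure of $\rho\D^2$.

Pass to $P(\rho\zeta)$ and let $\rho\to1$, $\epsilon\to0$, $n\to\infty$ diagonally.
For a sequence of integers $d\to\infty$ with $d/n\to1$, we obtain polynomials $P_d$
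of degree less than $d$ in each variable, without zeros in the closed bidisc, such
that $d^{-1}\log|P_d|\to u$ locally uniformly in $\D^2$.

\emph{Step 2: a determinant.} Consider the reflected polynomial
$$P_d^*(\zeta)=(\zeta_1\zeta_2)^d\,\overline{P_d(1/\bar\zeta_1,1/\bar\zeta_2)}.$$
It is divisible by $\zeta_1\zeta_2$, and $|P_d^*|=|P_d|$ on $\T^2$. By the maximum
principle, $|P_d^*|\le|\zeta_1\zeta_2P_d|$ in $\D^2$. Put
$$
Q_d(z)=(z_1+i)^d(z_2+i)^d(P_d+P_d^*)(\zeta),\qquad\zeta_j=\frac{z_j-i}{z_j+i}.
$$
This polynomial has total degree at most $2d$, is real on $\Rl^2$, and has no zeros
in $\Cx_+^2$. Since $(1-\zeta_j)(z_j+i)=2i$, we have
\begin{equation}\label{logconv}
d^{-1}\log|Q_d(z)|\to\log4+\Re\tau(\log T(z))
\end{equation}
locally uniformly in $\Cx_+^2$. Represent $Q_d$ as in (c). The matrices $A$ and $B$
have no common kernel, because their size equals the degree. After a congruence we
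may thus assume $A+B=1$, at the cost of a constant factor in $Q_d$. Then $W=A-B$ is
a contraction. Put $z=(w+t,w-t)$ in \eqref{logconv} and differentiate these
harmonic functions in $w$. This gives
\begin{equation}\label{resconv}
d^{-1}\tr(Y+tW+w)^{-1}\to\tau\bigl((X+tV+w)^{-1}\bigr),\qquad t\in\Rl,\ w\in\Cx_+.
\end{equation}

\emph{Step 3: removing large eigenvalues.} By \eqref{resconv} with $t=0$, the
eigenvalue counting measure of $Y$, divided by $d$, converges vaguely to the
distribution of $X$. Let $L=\|X\|_\infty+1$. Let $e_1,e_2,e_3$ be the spectral
projections of $|Y|$ for $[0,L]$, $(L,K_d]$ and $(K_d,\infty)$. If $K_d\to\infty$
slowly enough, then $e_1$ has rank $d+o(d)$ and $e_2$ has rank $o(d)$. Define
$X_d,V_d$ as the compressions of $Y,W$ to the range of $e_1$.

Fix $t$ and $w$. Deleting the rows and columns of $e_2$ changes the trace in
\eqref{resconv} by $o(d)$. In the remaining $2\times2$ block matrix, the inverse of
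the $e_3$-block has norm $O(1/K_d)$ and the off-diagonal blocks have norm at most
$|t|$. By the Schur complement formula, the inverse of this matrix differs from
$(X_d+tV_d+w)^{-1}\oplus0$ by $O(1/K_d)$ in norm. So \eqref{resconv} holds with
$X_d,V_d$ in place of $Y,W$.

These matrices are uniformly bounded. Hence every normalized moment of $X_d+tV_d$
converges to the corresponding moment of $X+tV$. The moments are polynomials in
$t$, so their coefficients converge as well. This gives convergence of all moments
of $\alpha X_d+\beta V_d$.
\end{proof}

\section{Proof of the main result}

\begin{theorem}\label{Taylor}
Let $E$ be superreflexive, let $s>1$, and let $F:E\to\Rl$ be continuous with
$F(x)=F(\mu(x))$. Let $H\in E(\cM)$, and suppose that a continuous polynomial $P$ of
degree less than $s$ satisfies
\begin{equation}\label{Hyp}
|F(x)-P(x)|\le K\|x-\mu(H)\|_E^s,\qquad x\in E.
\end{equation}
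Then there is a continuous polynomial $Q$ on $E(\cM)$, of degree less than $s$, with
the following property. If $s\notin\N$, then
$$
|F(\mu(H+V))-Q(V)|\le\const K\|V\|_E^s,\qquad V\in E(\cM),
$$
where the constant depends only on $s$ and on $p,q,\kappa$ from \eqref{pq}. If
$s\in\N$, then the left hand side is $O(\|V\|_E^s\log(1/\|V\|_E))$ as $V\to0$.
\end{theorem}

For $F=\|\cdot\|_E$, an expansion of order $s$ at $\mu(H)$ already implies
\eqref{Hyp} with some $K$. Indeed, outside a ball centred at $\mu(H)$, both $F$ and
$P$ are $O(\|x-\mu(H)\|_E^s)$. So Theorem~\ref{Taylor} contains the unnumbered
theorem of the introduction. As before, $N=[s]+1$.

\subsection*{Finite differences in $E(\cM)$}

\begin{lemma}\label{Differences}
Under the assumptions of Theorem~\ref{Taylor}, for all $X,V\in E(\cM)$,
\begin{equation}\label{DiffEst}
|\Delta_V^N(F\circ\mu)(X)|\le\const K\bigl(\|\mu(X)-\mu(H)\|_E+\|V\|_E\bigr)^s.
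\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Differences}]
We keep the function $\mu(H)\in E$ fixed and vary the algebra containing $X$ and
$V$. First let it be $M_n(\Cx)$ with trace $h\cdot\mathrm{tr}$, where
$nh\le\gamma$. Identify $\Rl^n$ with the functions supported in $(0,nh)$ and
constant on each interval $((l-1)h,lh)$. If $\Omega=\N$, take $h=1$ and the first
$n$ coordinates instead. The restrictions of $F/K$ and $P/K$ to $\Rl^n$ satisfy
\eqref{MatrixHyp} with $\delta=\|\mu(X)-\mu(H)\|_E+\|V\|_E$. Thus
Theorem~\ref{MatrixEst} gives \eqref{DiffEst}.

In general, both sides of \eqref{DiffEst} are continuous in $X$ and $V$, by
\eqref{Mirsky}. So we may assume that $X,V\in e\cM e$ for a projection $e$ with
$\theta=\tau(e)<\infty$. This settles the case $\Omega=\N$. Otherwise apply
Theorem~\ref{Models} to the elements $\hat X,\hat V$ of $M_2(e\cM e)$ defined in
\eqref{dilation}, using the normalized trace. Give the resulting matrix algebras
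the trace of total mass $\theta$. The functions $\mu(\alpha X_d+\beta V_d)$ are
uniformly bounded, vanish outside $(0,\theta)$, and converge a.e.\ to
$\mu(\alpha X+\beta V)$. By order continuity they converge in $E$. Hence
\eqref{DiffEst} passes from $X_d,V_d$ to $X,V$.
\end{proof}

\subsection*{From finite differences to Taylor polynomials}

The next lemma is a stability argument of Hyers--Ulam--Rassias type.

\begin{lemma}\label{Stability}
Let $f$ be a continuous function on a Banach space such that
$|\Delta_v^Nf(y)|\le(\|y\|+\|v\|)^s$ for all $y,v$. There is a continuous polynomial
$Q$ of degree less than $s$ such that $|f(y)-Q(y)|\le C_s\|y\|^s$ for all $y$ if
$s\notin\N$, and $f(y)-Q(y)=O(\|y\|^s\log(1/\|y\|))$ as $y\to0$ if $s\in\N$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Stability}]
Let $m=[s]$, and let $\sum_{j=0}^mg_j(y)t^j$ interpolate $t\mapsto f(ty)$ at
$t=0,\dots,m$. Each $g_j(y)$ is a fixed linear combination of $f(0),\dots,f(my)$,
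and $f=\sum_jg_j$. The interpolation error vanishes at $0,\dots,m$, and its $N$-th
differences are those of $t\mapsto f(ty)$. By induction it is at most $C_s\|y\|^s$
at $t=0,\dots,2m$. Its value at $t=2i$, $0\le i\le m$, is
$\sum_j(g_j(2y)-2^jg_j(y))\,i^j$. Therefore
\begin{equation}\label{doubling}
|g_j(2y)-2^jg_j(y)|\le C_s\|y\|^s.
\end{equation}
For $j<s$, it follows that $Q_j(y)=\lim_l2^{jl}g_j(2^{-l}y)$ exists uniformly on
bounded sets, and that $|Q_j(y)-g_j(y)|\le C_s\|y\|^s$. Since
$|\Delta_v^Ng_j(y)|\le C_s(\|y\|+\|v\|)^s$ and $j<s$, we have $\Delta_v^NQ_j=0$ for
all $v$. By the Fr\'echet--Mazur--Orlicz theorem \cite[Chapter 1]{HJ}, a continuous
function with this property is a polynomial. As $Q_j(2y)=2^jQ_j(y)$, it is
homogeneous of degree $j$.

Put $Q=\sum_{j<s}Q_j$. If $s\notin\N$, we are done. If $s=m$, it remains to bound
$g_m$. Iterating \eqref{doubling} gives
$$|g_m(y)|\le2^{-ml}|g_m(2^ly)|+C_s\,l\,\|y\|^m.$$
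Choose the largest $l$ for which $2^ly$ lies in a fixed ball about zero on which
$g_m$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Taylor}]
By Lemma~\ref{Differences} and \eqref{Mirsky}, Lemma~\ref{Stability} applies to the
function $V\mapsto F(\mu(H+V))$ divided by $\const K$.
\end{proof}

\subsection*{Spaces with the Fatou property}

\begin{proof}[Proof of Theorem~\ref{Main}]
In both parts, the norm of $E$ has an expansion of order $s$ at every nonzero point.
We claim that $E$ is then superreflexive. This is close to results of \cite{DGZ},
and we include the short argument.

The norm is Fr\'echet differentiable, so $E$ contains no copy of $\ell^1$, and hence
none of $\ell^\infty$. If $E$ contained $c_0$, it would contain a disjoint positive
sequence equivalent to the basis of $c_0$. The Fatou property would then produce a
copy of $\ell^\infty$. A Banach lattice containing neither $c_0$ nor $\ell^1$ is
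reflexive (see \cite[Section 1.c]{LT} for both lattice facts).

Let $f=\frac12\|\cdot\|_E^2$, with convex conjugate $f^*=\frac12\|\cdot\|_{E^*}^2$,
and let $r=\min(s,2)$. By reflexivity, each nonzero $\xi\in E^*$ equals $f'(x)$ for
some $x\ne0$. For $\|h\|\le1$ we have $f(x+h)\le f(x)+\xi(h)+K_x\|h\|^r$, and so
$$
f^*(\xi+\eta)\ge(\xi+\eta)(x+h)-f(x+h)\ge f^*(\xi)+\eta(x)+\eta(h)-K_x\|h\|^r.
$$
Optimizing in $h$, we find $c=c(\xi)>0$ such that
$$
f^*(\xi+\eta)+f^*(\xi-\eta)-2f^*(\xi)\ge c\,\|\eta\|^{r/(r-1)},\qquad\|\eta\|\le1.
$$
For fixed $c$ this condition on $\xi$ is closed. By Baire's theorem, one $c$ works
on some ball of radius at most $1$. Along a dyadic $\epsilon$-tree in this ball, the
mean of the bounded function $f^*$ increases by a fixed amount at each level. So
such trees have bounded height, for every $\epsilon>0$. By James' theorem
\cite{Ja}, $E^*$ and $E$ are superreflexive. Part (1) now follows from
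Theorem~\ref{Taylor}.

For (2), let $H\ne0$. By Taylor's formula and \eqref{Mirsky}, the norm satisfies
\eqref{Hyp} at $\mu(H')$ with the same $K$ for all $H'$ near $H$.
Theorem~\ref{Taylor} gives polynomials $Q_{H'}$ of degree at most $m=[s]$ such that
$$\bigl|\|X\|_E-Q_{H'}(X)\bigr|\le\const K\|X-H'\|_E^s,\qquad X\in E(\cM).$$
Let $\eta=\|H'-H''\|_E$. The polynomial $Q_{H'}-Q_{H''}$ is $O(\eta^s)$ on the ball
of radius $\eta$ about $H''$. Hence its $j$-th derivative at $H''$ is
$O(\eta^{s-j})$. With $A_j(H')=D^jQ_{H'}(H')$, this reads
$$A_j(H'')=D^jQ_{H'}(H'')+O(\eta^{s-j}),\qquad0\le j\le m.$$
So $A_0$ is the norm, $A_{j+1}$ is the derivative of $A_j$ for $j<m$, and $A_m$ is
H\"older of exponent $s-m$ near $H$. Finally, a function is of class $C^\infty$
exactly when it is of class $C^s$ for all non-integer $s$.
\end{proof}

\section{Integer orders}

\subsection*{A $C^k$ norm whose operator norm is not $C^k$}

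We perturb $\|x\|_p^p$ inside a sequence of narrow gaps. On sequences, at most one
gap contributes substantially to the $k$-th derivative at any point. An operator
with a pair of eigenvalues across each gap is affected by all of them at once.

\begin{proof}[Proof of Theorem~\ref{Counter}]
Fix $\beta\in C_c^\infty(-\frac12,\frac12)$ with $0\le\beta\le1$ and $\beta=1$ on
$[-\frac14,\frac14]$. Let $\rho(u)=u^{k-2}\rho_0(u)$, where $\rho_0$ is smooth,
convex, and equal to $\max(u,0)$ for $|u|\ge\frac14$. Then $\rho^{(k)}$ is supported
in $[-\frac14,\frac14]$. Put $c_i=4^{-i}$ and $\delta_i=1/\log(i+2)$ for $i\ge1$.
The numbers $0<\epsilon_i\le c_i/8$ will be chosen inductively. On the ball
$U=\{\|x\|_p<2\}$ define
\begin{gather*}
n_i(x)=\sum_l\beta\Bigl(\frac{|x_l|-c_i}{c_i}\Bigr),\qquad
b_i(x)=\sum_l\beta\Bigl(\frac{|x_l|-c_i}{\epsilon_i}\Bigr),\\
\chi_i=\beta(n_i-2)\prod_{j<i}\beta(b_j),\qquad
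f_i(u)=\epsilon_i^k\,\rho\Bigl(\frac{u-c_i}{\epsilon_i}\Bigr)\beta\Bigl(\frac{u-c_i}{c_i}\Bigr),\\
G_i(x)=\chi_i(x)\sum_lf_i(|x_l|),\qquad F(x)=\|x\|_p^p+\sum_i\delta_iG_i(x).
\end{gather*}

\emph{Smoothness.} Near $x$, the function $G_i$ is smooth and depends only on the
coordinates in $I_i(x)=\{l:|x_l|\ge c_i/2\}$. There are at most $(4/c_i)^p$ of
these. Let $C_i$ denote constants which may depend on
$\epsilon_1,\dots,\epsilon_{i-1}$ but not on $\epsilon_i$. The derivatives of
$\chi_i$ up to order $k$ are bounded by $C_i$. Since
$|\rho^{(j)}(u)|\le C(1+|u|)^{k-1-j}$ for $j<k$, we have
$$
|f_i^{(j)}|\le C_i\epsilon_i\quad(j<k),\qquad
\Bigl|f_i^{(k)}(u)-\rho^{(k)}\Bigl(\frac{u-c_i}{\epsilon_i}\Bigr)\Bigr|\le C_i\epsilon_i.
$$
Define a symmetric $k$-linear form by
$$
M_i(x)(h,\dots,h)=\chi_i(x)\sum_l\rho^{(k)}\Bigl(\frac{|x_l|-c_i}{\epsilon_i}\Bigr)(h_l\,\sgn x_l)^k.
$$
By the Leibniz rule, the forms $D^jG_i(x)$, $0\le j<k$, and $D^kG_i(x)-M_i(x)$ have
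norm at most $C_i\epsilon_i$ with respect to the seminorm
$\max_{l\in I_i(x)}|h_l|$. Choose $\epsilon_i$ so that
$C_i\epsilon_i\le2^{-i}(c_i/2)^p$.

Suppose $M_i(x)\ne0$. Then $n_i(x)<3$, so its sum has at most two nonzero terms and
$\|M_i(x)\|\le2\|\rho^{(k)}\|_\infty$. Also $b_i(x)\ge1$, so $M_j(x)=0$ for all
$j>i$. Thus at most one $M_i(x)$ is nonzero at each $x$. Since $\delta_i\to0$, the
series for $F$ and its first $k$ derivatives converge uniformly on $U$. So $F$ is of
class $C^k$, with bounded derivatives.

\emph{The norm.} If $k=2$, then $M_i\ge0$. Hence for every $k$,
$$
D^2G_i(x)(h,h)\ge-2^{-i}(c_i/2)^p\max_{l\in I_i(x)}h_l^2\ge-2^{-i}\sum_l|x_l|^{p-2}h_l^2.
$$
The Hessian of $\|x\|_p^p$ dominates the sum of these terms, so $F$ is convex.
Moreover $F(0)=0$, $F(x)=F(\mu(x))$ and $|F(x)-\|x\|_p^p|\le8^{-p}$. Therefore
$\{F\le1\}$ is the unit ball of an equivalent symmetric norm $\|\cdot\|_E$. On its
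unit sphere, $DF(x)x\ge1$ by convexity. By the implicit function theorem, the norm
is of class $C^k$ away from zero.

\emph{The operators.} For $n\in\N$, let $w_i=n^{-1/p}$ for $i\le n$ and $w_i=0$
otherwise. Put
$$
X_t=\bigoplus_{i\ge1}\begin{pmatrix}c_i+\epsilon_i&0\\0&c_i-\epsilon_i\end{pmatrix}+tV,
\qquad V=\bigoplus_{i\ge1}w_i\begin{pmatrix}1&1\\1&1\end{pmatrix},
$$
so that $\|V\|_p=2$. The $i$-th block has eigenvalues
$c_i+\epsilon_i(u\pm\sqrt{1+u^2})$, where $u=tw_i/\epsilon_i$. For small $t$ we have
$n_i=2$, $b_i=0$ and $\chi_i=1$ at $\mu(X_t)$ for all $i$. Hence
$$
\phi(t):=F(\mu(X_t))=\tr X_t^p+\sum_i\delta_i\epsilon_i^k\,y(tw_i/\epsilon_i),
\qquad y(u)=\bigl(u+\sqrt{1+u^2}\bigr)^{k-1}.
$$
The equation $(1+u^2)y''+uy'=(k-1)^2y$ gives
$y^{(j+2)}(0)=((k-1)^2-j^2)y^{(j)}(0)$. As $y(0)$ and $y'(0)$ are positive, so is
$y^{(k)}(0)$. The coefficients of the polynomial $\tr X_t^p$ are bounded in $n$.
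Thus
\begin{equation}\label{blowup}
\phi^{(k)}(0)=O(1)+y^{(k)}(0)\,n^{-k/p}\sum_{i\le n}\delta_i\to\infty,\qquad n\to\infty.
\end{equation}

For small $t$ we have $\phi(t)<\frac12$, so $\lambda(t)=(1-\phi(t))^{1/p}$ exceeds
$\frac12$. An extra coordinate of this size does not affect any $G_i$. Hence
$Y_t=\lambda(t)\oplus X_t$ satisfies $\|Y_t\|_E=1$. Note that $Y_0$ does not depend
on $n$.

Suppose that the norm of $\cS^E$ has an expansion of order $k$ at $Y_0$, with
polynomial $Q$. Then $Q(Y_t-Y_0)=1+O(\|Y_t-Y_0\|_E^k)$. So the derivatives of
$t\mapsto Q(Y_t-Y_0)$ at zero of orders $1,\dots,k-1$ vanish, and the $k$-th is at
most $C(1+|\lambda'(0)|)^k$ in modulus, with $C$ independent of $n$. The $j$-th
derivative equals $c\,\lambda^{(j)}(0)$ plus terms controlled by $\|V\|_p$ and
$\lambda'(0),\dots,\lambda^{(j-1)}(0)$. Here $c$ is the derivative of the norm at
$Y_0$ in the direction $1\oplus0$, namely
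$$c=\frac{p\,\lambda(0)^{p-1}}{DF(\mu(Y_0))\,\mu(Y_0)}>0.$$
By induction, $\lambda'(0),\dots,\lambda^{(k)}(0)$ are bounded in $n$. Since
$\phi=1-\lambda^p$, this contradicts \eqref{blowup}.
\end{proof}

\subsection*{The power of the logarithm}

\begin{theorem}\label{LogSharp}
Let $k\ge2$ be an integer and let $0\le\theta<1$. There are a superreflexive
symmetric sequence space $E$ and $H\in\cS^E$ such that the norm of $E$ has an
expansion of order $k$ at $\mu(H)$, but no polynomial $Q$ of degree less than $k$
satisfies
$$\|H+V\|_E-Q(V)=O\bigl(\|V\|_E^k\log^\theta(1/\|V\|_E)\bigr).$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{LogSharp}]
Take an even $p$ with $k/p<1-\theta$. Let $a_i=2^{-i}$, $H=\mathrm{diag}(a)$, and
renorm $\ell^p$ by
$$\|x\|_E=\|x\|_p+L(x),\qquad L(x)=\sum_{i\ge1}a_i^{k-1}\mu_i(x).$$
If $\|h\|_\infty\le2^{-n-3}$, then $\mu_i(a+h)-a_i-h_i$ vanishes for $i\le n$, and
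it is at most $2\|h\|_\infty$ in modulus for all $i$. Taking the largest such $n$, we
see that $L(a+h)$ is affine in $h$ up to $O(\|h\|_\infty^k)$. So the norm has an
expansion of order $k$ at $a$.

Let $y(u)=\sqrt{1+2cu+u^2}$. Since $y^{(k)}(0)$ is a polynomial of degree $k$ in
$c$, we can fix $c\in(-1,1)$ with $y^{(k)}(0)\ne0$. Let $V_n$ be the direct sum of
$n$ copies of
$\left(\begin{smallmatrix}c&\sqrt{1-c^2}\\\sqrt{1-c^2}&-c\end{smallmatrix}\right)$,
followed by zero. Then $\|V_n\|_E=O(n^{1/p})$. With $\alpha_i=2^{-2i-1}$, the $i$-th
block of $H+tV_n$, $i\le n$, has eigenvalues $3\alpha_i\pm\alpha_iy(t/\alpha_i)$.
For $0\le t\le\eta\alpha_n$, with a small fixed $\eta$, the order of the eigenvalues
does not change. Hence
$$
\frac{d^k}{dt^k}L(\mu(H+tV_n))=(4^{k-1}-2^{k-1})\sum_{i\le n}y^{(k)}(t/\alpha_i),
$$
which has constant sign and modulus at least $c'n$, with $c'>0$, on this interval.

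Put $t_n=\eta\alpha_n/k$. The norm of $\cS^p$ is smooth near $H$, so it contributes
$O(n^{k/p}t_n^k)$ to the $k$-th difference of $t\mapsto\|H+tV_n\|_E$ at zero with
step $t_n$. For large $n$ this difference is therefore at least $c'nt_n^k/2$ in
modulus. The estimate in the statement would make it $O(n^{k/p+\theta}t_n^k)$,
which is impossible.
\end{proof}

\section{Concluding remarks}

The constant in Theorem~\ref{Taylor} does not depend on $H$. It follows that a
modulus of smoothness of power type $s\in(1,2)$ passes from $E$ to $E(\cM)$ without
renorming. The norm in Theorem~\ref{Counter} with $k=2$ has bounded second
derivative on the unit sphere, so the same statement is false for $s=2$.

The standard norm of $L_p$ loses no logarithm at integer $p$. This follows, with the
best constant, from Theorem~\ref{Models} and the work of Hein\"avaara \cite{He}. The
corollary is also closely related to the recent construction of his measure in
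finite von Neumann algebras by P\u{a}unescu, R\u{a}dulescu and Thom \cite{PRT}.

\begin{corollary}
Let $m\in\N$ and $m<p\le m+1$. If $H,V$ belong to the $L_p$-space of an arbitrary
von Neumann algebra, then $\phi(t)=\|H+tV\|_p^p$ is of class $C^m$ and
$$
\Bigl|\phi(1)-\sum_{j=0}^m\frac{\phi^{(j)}(0)}{j!}\Bigr|\le c_p\|V\|_p^p,
$$
where $c_p$ is the best constant in this inequality for real numbers $H,V$.
\end{corollary}

\begin{proof}
For matrices, \cite{He} provides a finite positive measure $\nu$ on the unit circle
of $\Rl^2$ such that
$$\|\alpha H+\beta V\|_p^p=\int|\alpha x+\beta y|^p\,d\nu(x,y),\qquad\alpha,\beta\in\Rl.$$
By weak compactness of measures, the functions of $(\alpha,\beta)$ having such a
representation are closed under pointwise limits. Theorem~\ref{Models}, applied to
\eqref{dilation}, therefore extends the representation to every algebra with a
finite trace. In general, $H$ and $V$ lie in a $\sigma$-finite corner. By Haagerup's
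reduction theorem \cite[Theorem 3.1]{HJX}, its $L_p$-space embeds isometrically in
the closure of an increasing union of $L_p$-spaces of finite traces. So the
representation holds for $H,V$. It remains to differentiate under the integral sign
and apply the scalar inequality.
\end{proof}

The Fatou property was used only to exclude copies of $c_0$, so
Theorem~\ref{Main} holds for every symmetric space not containing $c_0$. We have not
settled the case of smooth symmetric spaces which do contain $c_0$, such as the
separable part of an Orlicz space without the $\Delta_2$-condition. It would
suffice to prove Theorem~\ref{MatrixEst} with a constant depending on $s$ alone.

\begin{thebibliography}{99}

\bibitem{AP} A.~B. Aleksandrov and V.~V. Peller, \emph{Operator H\"older--Zygmund
functions}, Adv. Math. 224 (2010).

\bibitem{Ar} J. Arazy, \emph{On the geometry of the unit ball of unitary matrix
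spaces}, Integral Equations Operator Theory 4 (1981).

\bibitem{AF} J. Arazy and Y. Friedman, \emph{Contractive projections in $C_p$},
Mem. Amer. Math. Soc. 95 (1992).

\bibitem{Ba} J.~M. Ball, \emph{Differentiability properties of symmetric and
isotropic functions}, Duke Math. J. 51 (1984).

\bibitem{BCP} A. Benedek, A.-P. Calder\'on and R. Panzone, \emph{Convolution
operators on Banach space valued functions}, Proc. Nat. Acad. Sci. USA 48 (1962).

\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{BB} J. Borcea and P. Br\"and\'en, \emph{Multivariate P\'olya--Schur
classification problems in the Weyl algebra}, Proc. London Math. Soc. 101 (2010).

\bibitem{Br} L.~G. Brown, \emph{Lidskii's theorem in the type II case}, in:
Geometric Methods in Operator Algebras (Kyoto, 1983), Longman, 1986.

\bibitem{CK} M.~M. Czerwi\'nska and A. Kami\'nska, \emph{Geometric properties of
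noncommutative symmetric spaces of measurable operators and unitary matrix ideals},
arXiv:1704.02033.

\bibitem{DGZ} R. Deville, G. Godefroy and V. Zizler, \emph{Smooth bump functions and
geometry of Banach spaces}, Mathematika 40 (1993).

\bibitem{DPS} P.~G. Dodds, B. de Pagter and F.~A. Sukochev, \emph{Noncommutative
Integration and Operator Theory}, Birkh\"auser, 2023.

\bibitem{Dy} E.~M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. 60
(1993).

\bibitem{GHR} Y. Grabovsky, O. Hijab and I. Rivin, \emph{Differentiability of
functions of matrices}, arXiv:math/0310086.

\bibitem{HJX} U. Haagerup, M. Junge and Q. Xu, \emph{A reduction method for
noncommutative $L_p$-spaces and applications}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem{HJ} P. H\'ajek and M. Johanis, \emph{Smooth Analysis in Banach Spaces},
De Gruyter, 2014.

\bibitem{He} O. Hein\"avaara, \emph{Tracial joint spectral measures}, Invent. Math.
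239 (2025); arXiv:2310.03227.

\bibitem{HV} J.~W. Helton and V. Vinnikov, \emph{Linear matrix inequality
representation of sets}, Comm. Pure Appl. Math. 60 (2007).

\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several
Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Ja} R.~C. James, \emph{Some self-dual properties of normed linear spaces},
Ann. of Math. Studies 69 (1972).

\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II},
Springer, 1979.

\bibitem{PW} J.~E. Pascoe and H.~J. Woerdeman, \emph{The degree one
Laguerre--P\'olya class and the shuffle-word-embedding conjecture}, Canad. Math.
Bull. 67 (2024).

\bibitem{PRT} L. P\u{a}unescu, F. R\u{a}dulescu and A. Thom, \emph{The
Bessis--Moussa--Villani conjecture in finite von Neumann algebras},
arXiv:2611.23122.

\bibitem{PS} D. Potapov and F. Sukochev, \emph{Fr\'echet differentiability of
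$\cS^p$ norms}, Adv. Math. 262 (2014), 436--475.

\bibitem{PSTZ} D. Potapov, F. Sukochev, A. Tomskova and D. Zanin, \emph{Fr\'echet
differentiability of the norm of $L_p$-spaces associated with arbitrary von Neumann
algebras}, Trans. Amer. Math. Soc. 371 (2019), 7493--7532.

\bibitem{Sy} J. Sylvester, \emph{On the differentiability of $O(n)$ invariant
functions of symmetric matrices}, Duke Math. J. 52 (1985).

\bibitem{TJ1} N. Tomczak-Jaegermann, \emph{On the differentiability of the norm in
trace classes $S_p$}, S\'eminaire Maurey--Schwartz 1974--1975.

\bibitem{TJ2} N. Tomczak-Jaegermann, \emph{Uniform convexity of unitary ideals},
Israel J. Math. 48 (1984).

\end{thebibliography}

\end{document}
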